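\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathrm{d}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title[Almost periodicity of the spectral function]
{Almost periodicity of the spectral function\\ on a Riemannian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on any closed Riemannian surface, for almost every pair
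of points, the rescaled spectral function of the Laplacian is
$B^2$--almost periodic, and its Fourier series is a sum over the
geodesics joining the two points. In particular, it has a mean square
and a limit distribution. Nothing is assumed about the curvature or
the geodesic flow. For surfaces and almost every base point, this
settles a conjecture and a problem of Lapointe, Polterovich and
Safarov. We also show, in all dimensions, that the lower bound of
Jakobson and Polterovich holds without the non-conjugacy condition.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Notation}
The following conventions apply everywhere below.
\begin{enumerate}
\item[$\bullet$] $M$ is a closed connected $C^\infty$ Riemannian
manifold of dimension $n\geq2$ with distance $d_{x,y}$. In Sections
\ref{reduction}--\ref{long} we take $n=2$.
\item[$\bullet$] $C$ and $c$ are positive constants which may change
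from line to line.
\item[$\bullet$] $P=\sqrt\Delta$ and $U(t)=e^{-itP}$. The kernel of an
operator $B$ is $B(y,x)$.
\item[$\bullet$] $\Phi^t$ is the homogeneous geodesic flow on
$T^*M\setminus0$ and $H$ is its generator. If $\zeta=(x,\xi)$ then
$-\zeta=(x,-\xi)$.
\item[$\bullet$] $\hat f(t)=\int f(\la)\,e^{-it\la}\,\dr\la$.
\item[$\bullet$] $\|f\|_{B^2}^2=\limsup_{\La\to\infty}
\La^{-1}\int_0^\La|f(\la)|^2\,\dr\la$. A function is
\emph{$B^2$--almost periodic} if it is a limit of finite trigonometric
sums in this seminorm.
\end{enumerate}

\subsection{Spectral function}
Let $\{\phi_k\}$ be a real orthonormal basis of $L^2(M)$ with
$P\phi_k=\la_k\phi_k$. The spectral function and the rescaled spectral
function are
$$
N_{x,y}(\la)=\sum_{0<\la_k<\la}\phi_k(x)\,\phi_k(y)\,,\qquad
\tilde N_{x,y}(\la)=\la^{\frac{1-n}2}\,N_{x,y}(\la)\,.
$$
For $x\ne y$ one has $N_{x,y}(\la)=O(\la^{n-1})$ by \cite{Ho}.
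Jakobson and Polterovich \cite{JP} proved that $\tilde N_{x,y}$ does
not tend to zero, provided that $x$ and $y$ are not conjugate along a
minimizing geodesic.

Lapointe, Polterovich and Safarov \cite{LPS} argued that
$\la^{(n-1)/2}$ is the true size of the spectral function on average.
Extending a theorem of Randol \cite{Ra} on hyperbolic surfaces, they
showed that
\begin{equation}\label{lps}
\int_2^\infty|\tilde N_{x,y}(\la)|^2\,
\frac{\dr\la}{\la\,(\ln\la)^{1+\eps}}\ <\ \infty
\end{equation}
for all $\eps>0$, all $x$ and almost all $y$. They conjectured that
$\|\tilde N_{x,y}\|_{B^2}<\infty$ for all $x$ and almost all $y$
\cite[Conjecture 3.1.3]{LPS}. They also asked whether
$\tilde N_{x,y}$ has an almost periodic expansion over the geodesics
from $x$ to $y$, in $B^p$ for at least one $p\geq1$
\cite[Problem 3.3.1]{LPS}.

On a surface the proposed expansion takes the following form. Let
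$\Gamma_{x,y}$ be the set of geodesic segments from $x$ to $y$. For
$\gamma\in\Gamma_{x,y}$ denote by $l(\gamma)$ the length and by
$\omega(\gamma)$ the Morse index. Put
$a(\gamma)=|\mathcal J(l(\gamma))|$, where $\mathcal J$ solves the
scalar Jacobi equation along $\gamma$ with $\mathcal J(0)=0$ and
$\mathcal J'(0)=1$. The series in question is
$\sum_\gamma\alpha_\gamma\sin\Theta_\gamma(\la)$, where
$$
\alpha_\gamma=\frac2{(2\pi)^{3/2}\,l(\gamma)\sqrt{a(\gamma)}}\,,\qquad
\Theta_\gamma(\la)=\la\,l(\gamma)-\frac\pi4-\frac\pi2\,\omega(\gamma)\,.
$$

\subsection{Discussion}
The model for these questions is the circle problem, where the mean
square of the remainder was found by Cram\'er \cite{Cr} and the
existence of a limit distribution was proved by Heath-Brown \cite{HB}.
Almost periodicity of the Weyl remainder was obtained for classes of
surfaces of revolution in \cite{Bl} and of Liouville tori in
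\cite{KMS}. In \cite{LPS} the expansion of $\tilde N_{x,y}$ is
verified for round spheres and flat $2$-tori. All these arguments rest
on an explicit description of the spectrum. On an arbitrary surface,
Dimakis \cite{Di} recently proved the pointwise bound
$N_{x,y}(\la)=O(\la^{5/6+\eps})$ for all $x$ and almost all $y$. As far
as we know, the almost everywhere finiteness of
$\|\tilde N_{x,y}\|_{B^2}$ has not been established for any hyperbolic
surface.

Let us explain where the difficulty lies. For $\la\asymp2^j$, the
times $|t|\geq L$ in the wave group contribute to the mean square of
$\tilde N_{x,y}$ a function of $(x,y)$ whose integral is of order
$1/L$. Geometric optics is available, in general, only up to the
Ehrenfest time $L\asymp j$. Since $\sum1/j$ diverges, the
Borel--Cantelli lemma just fails to dispose of the later times. One
therefore needs information on the wave kernel beyond the Ehrenfest
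time: it must not concentrate on sets of pairs of measure about $1/j$.

We obtain this from a fourth moment estimate on $M\times M$. By
positivity, a fourth moment over arbitrarily long times is dominated by
the mass which the wave kernel places near the diagonal during a short
time (Lemma~\ref{majorant}). The immediate bound for the latter loses a
factor $j$ and leads back to the harmonic series. We show that this
loss is caused by trajectories which almost close up. Most such
trajectories turn out to be so stable that geometric optics describes
them until time $j^2$, and this is long enough.

Several ingredients have classical prototypes. The positivity argument
combines the Hardy--Littlewood majorant principle for the exponent $4$
with the passage to short time averages used in quantum ergodicity
\cite{Ze}. Lemma~\ref{transversal} is a variant of the transversality
behind Zygmund's $L^4$ estimate \cite{Zy}. Lemma~\ref{partition}
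quantifies the fact that almost every periodic point is absolutely
periodic \cite{SV}. For the role of nearly periodic trajectories in
Weyl asymptotics, see \cite{CG}.

\subsection{Plan of the paper}
Section~\ref{main} contains the statements. In
Section~\ref{reduction} almost periodicity is deduced from an upper
bound for the wave kernel. This bound is proved in Sections
\ref{stable} and \ref{long}, which deal with stable trajectories and
with long times respectively. Section~\ref{lower} is devoted to the
lower bound and can be read independently.

\section{Main results}\label{main}
\subsection{Almost periodic expansion}
\begin{theorem}\label{main:theorem}
Let $M$ be any closed Riemannian surface. For almost every
$(x,y)\in M\times M$, the lengths $l(\gamma)$, $\gamma\in\Gamma_{x,y}$,
are distinct, $\sum_\gamma\alpha_\gamma^2<\infty$, and
$$
\lim_{Q\to\infty}\Bigl\|\,\tilde N_{x,y}-
\sum_{\gamma\in\Gamma_{x,y},\ l(\gamma)\leq Q}
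\alpha_\gamma\sin\Theta_\gamma\,\Bigr\|_{B^2}\ =\ 0\,.
$$
In particular, $\tilde N_{x,y}$ is $B^2$--almost periodic.
\end{theorem}

Thus the estimate \eqref{lps} can be replaced by an asymptotic formula
of Cram\'er's type.

\begin{corollary}\label{main:square}
On any closed surface, for almost every $(x,y)$,
\begin{equation}\label{variance}
\lim_{\La\to\infty}\frac1\La\int_0^\La|\tilde N_{x,y}(\la)|^2\,\dr\la\
=\ \frac1{4\pi^3}\sum_{\gamma\in\Gamma_{x,y}}
\frac1{l(\gamma)^2\,a(\gamma)}\ <\ \infty\,.
\end{equation}
\end{corollary}

\subsection{Limit distribution}
\begin{corollary}\label{main:law}
On any closed surface, for almost every $(x,y)$, there is a probability
measure $\nu_{x,y}$ on $\R$, with mean zero and variance
\eqref{variance}, such that
$$
\lim_{\La\to\infty}\frac1\La\int_0^\La
F\bigl(\tilde N_{x,y}(\la)\bigr)\,\dr\la\ =\ \int F\,\dr\nu_{x,y}
$$
for all bounded continuous $F$. If the surface is real analytic and has
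no conjugate points (for instance, if it is hyperbolic), then for almost
every $(x,y)$
$$
\int e^{isu}\,\dr\nu_{x,y}(u)\ =\
\prod_{\gamma\in\Gamma_{x,y}}J_0(\alpha_\gamma s)\,,
$$
where $J_0$ is the Bessel function. In this case $\nu_{x,y}$ has a
smooth density and is not Gaussian.
\end{corollary}

\subsection{Lower bounds}
In \cite[Remark 2.5.7]{LPS} it was suggested that the non-conjugacy
condition in the lower bounds is superfluous. This is so for
logarithmic means.

\begin{theorem}\label{main:lower}
For any closed manifold of dimension $n\geq2$ and all $x\ne y$,
$$
\liminf_{\La\to\infty}\frac1{\ln\La}\int_1^\La
|\tilde N_{x,y}(\la)|\,\frac{\dr\la}\la\ >\ 0\,.
$$
In particular, $\|\tilde N_{x,y}\|_{B^2}>0$ and
$N_{x,y}(\la)\ne o(\la^{(n-1)/2})$.
\end{theorem}

\subsection{Scope of the results}
The conjecture and the problem of \cite{LPS} are stated in all
dimensions and for every base point $x$. Theorem~\ref{main:theorem}
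covers $n=2$ and almost every $x$, and we make no claim about the
remaining cases. Both restrictions are essential for
Lemma~\ref{majorant}. Its proof integrates over $x$, and it uses the
fact that $\iint d_{x,y}^{-2(n-1)}\,\dr x\,\dr y$ diverges only
logarithmically when $n=2$.

\section{Reduction to the wave kernel}\label{reduction}
\subsection{Sums over geodesics}\label{sums}
Fix $x$. For $t>0$ and $\theta\in S_x^*M$, let $Y(t,\theta)$ be the base
point of $\Phi^t(x,\theta)$. The Jacobian of $Y$ is
$|\mathcal J(t,\theta)|$, and the zeros of $\mathcal J(\cdot,\theta)$
are isolated. By Sard's theorem almost every $y$ is a regular value of
$Y$, and then $\Gamma_{x,y}$ contains finitely many segments of length
at most $Q$, for each $Q$. By the area formula,
$$
m_Q(x,y)\ :=\ \sum_{\gamma\in\Gamma_{x,y},\ l(\gamma)\geq Q}
\frac1{l(\gamma)^2\,a(\gamma)}
$$
is the density of the image under $Y$ of the measure
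$t^{-2}\dr t\,\dr\theta$ on $\{t\geq Q\}$. Hence
$\int m_Q(x,y)\,\dr y=2\pi/Q$. It follows that
$\sum\alpha_\gamma^2<\infty$ and $m_Q(x,y)\to0$ as $Q\to\infty$ for
almost every $y$.

The set of regular points of $Y$ is covered by countably many open sets
on which $Y$ is injective. Each of them gives a local inverse
$y\mapsto(l(y),\theta(y))$, and by the Gauss lemma
\begin{equation}\label{gauss}
\Phi^{l(y)}(x,\theta(y))\ =\ (y,\dr l(y))\,.
\end{equation}
Two different segments in $\Gamma_{x,y}$ of the same length have
different terminal covectors. Therefore the regular values $y$ for
which two lengths coincide lie on countably many smooth curves. This
proves the first two assertions of Theorem~\ref{main:theorem}.

\subsection{The main estimate}
Fix $\beta\in C_0^\infty(\frac14,4)$ with $0\leq\beta\leq1$ and
$\beta=1$ on $[\frac12,3]$. From now on $j$ is a large integer,
$h=2^{-j}$, and constants do not depend on $j$. Put
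$$
u_j(t,x,y)\ :=\ h\,\bigl[U(t)\,\beta(hP)\bigr](y,x)\,.
$$
By the local Weyl law, $\int|u_j(t,x,y)|^2\,\dr y\leq C$.

\begin{proposition}\label{key}
For almost every $(x,y)$ and all integers $Q\geq2$,
$$
\limsup_{j\to\infty}\int_Q^\infty|u_j(t,x,y)|^2\,\frac{\dr t}{t^2}\
\leq\ m_{Q-1}(x,y)\,.
$$
\end{proposition}

The proof occupies Sections \ref{stable} and \ref{long}.

\subsection{Proof of Theorem~\ref{main:theorem}}
Let $x\ne y$ be a pair for which the conclusions of
subsection~\ref{sums} and Proposition~\ref{key} hold. Take a real even
function $\rho$ with $\hat\rho\in C_0^\infty(\R)$,
$0\leq\hat\rho\leq1$ and $\hat\rho=1$ on $[-1,1]$, and put
$\rho_Q(\la)=Q\rho(Q\la)$.

We use the classical description of the singularities of the wave
kernel at non-conjugate points (see \cite{DG,LSV,SV}). For fixed $Q$,
the derivative of $\rho_Q*N_{x,y}$ has a complete asymptotic expansion
in the functions $\la^{1/2-k}e^{\pm i\la l(\gamma)}$, $k=0,1,\dots$,
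with leading part
$$
\la^{1/2}\sum_\gamma\hat\rho\bigl(l(\gamma)/Q\bigr)\,l(\gamma)\,
\alpha_\gamma\cos\Theta_\gamma(\la)\,.
$$
Integrating, we get
\begin{equation}\label{short}
\la^{-1/2}\,(\rho_Q*N_{x,y})(\la)=S_Q(\la)+o(1)\,,\qquad
S_Q:=\sum_\gamma\hat\rho\bigl(l(\gamma)/Q\bigr)\,
\alpha_\gamma\sin\Theta_\gamma\,.
\end{equation}

As in \cite[subsection 4.1]{LPS}, we have
$N_{x,y}-\rho_Q*N_{x,y}=r_Q*\dr N_{x,y}$, where $r_Q$ is a bounded
rapidly decreasing function with
$\hat r_Q(t)=(1-\hat\rho(t/Q))/(it)$. For $\la\in[h^{-1},2h^{-1}]$ we
may replace $\dr N_{x,y}(\mu)$ in this convolution by
$\beta(h\mu)\,\dr N_{x,y}(\mu)$, with an error $O(h^\infty)$. Since
$|u_j|$ is even in $t$, Plancherel's theorem and \eqref{short} give
$$
h\int_{1/h}^{2/h}|\tilde N_{x,y}-S_Q|^2\,\dr\la\ \leq\
C\int_Q^\infty|u_j(t,x,y)|^2\,\frac{\dr t}{t^2}\ +\ o(1)
$$
as $j\to\infty$, with an absolute constant $C$. Summing over dyadic
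intervals and applying Proposition~\ref{key}, we obtain
$\|\tilde N_{x,y}-S_Q\|_{B^2}^2\leq C\,m_{Q-1}(x,y)$. The lengths being
distinct, we also have
$$
\Bigl\|S_Q-\sum_{l(\gamma)\leq Q}\alpha_\gamma\sin\Theta_\gamma
\Bigr\|_{B^2}^2\ \leq\ \frac12\sum_{l(\gamma)>Q}\alpha_\gamma^2\,.
$$
Both bounds tend to zero as $Q\to\infty$. \qed

\subsection{Proof of Corollaries \ref{main:square} and \ref{main:law}}
Let $\Sigma_Q$ be the partial sum in Theorem~\ref{main:theorem}. Its
mean square is $\frac12\sum_{l(\gamma)\leq Q}\alpha_\gamma^2$, which
gives \eqref{variance}.

By the Kronecker--Weyl theorem, $\Sigma_Q$ has a limit distribution
$\nu_Q$, and each pair $(\Sigma_Q,\Sigma_{Q'})$ has a joint one. So the
quadratic Wasserstein distance between $\nu_Q$ and $\nu_{Q'}$ is at
most $\|\Sigma_Q-\Sigma_{Q'}\|_{B^2}$. Hence $\nu_Q$ converges,
together with its first two moments, to a probability measure
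$\nu_{x,y}$. If $F$ is Lipschitz, the upper and lower means of
$F(\tilde N_{x,y})$ differ from $\int F\,\dr\nu_Q$ by
$O(\|\tilde N_{x,y}-\Sigma_Q\|_{B^2})$. This proves the first part of
Corollary~\ref{main:law}.

Suppose that $M$ is analytic and has no conjugate points. Then the
lengths are the distances, in the universal cover, from a lift
$\tilde y$ of $y$ to the infinitely many lifts $\tilde x_i$ of $x$. A
nontrivial finite integer combination of the functions
$\dist(\tilde x_i,\cdot)$ is analytic on the connected complement of a
finite set. It is not identically zero, as it fails to be
differentiable at one of the points $\tilde x_i$. So its zero set is
null, and the lengths are rationally independent for almost every $y$.
The Kronecker--Weyl theorem now yields the product formula. The product
decays faster than any power of $s$, and it has real zeros. \qed

\section{Proofs of the upper bounds: stable trajectories}\label{stable}
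\subsection{Auxiliary estimates}
Fix a small $t_0\in(0,1]$ such that the usual parametrix for $U(t)$
\cite{Ho} is valid for $|t|\leq t_0$, and put
\begin{equation}\label{scales}
T=j^{1/3}\,,\qquad\de=\exp(-j^{1/2})\,,\qquad L=j^{19/20}\,.
\end{equation}
Note that $j^Ce^{CT}\leq\de^{-\eps}$ for any fixed $C,\eps>0$ and large
$j$.

Let $\ka$ be either $\de^{-1}$ or $\exp(j^{24/25})$. We call a family of
functions or maps \emph{$\ka$-regular} if its derivatives of each order
$k$ are $O(\ka^{C_k})$. A \emph{$\ka$-symbol} is a $\ka$-regular
function supported in a fixed compact subset of $T^*M\setminus0$. Since
$\ka^C=O(h^{-\eps})$ for all $C,\eps>0$, the semiclassical calculus
\cite[Chapters 4 and 14]{Zw} applies to such symbols. We have
$\|\Op(q)\|\leq C\sup|q|+O(h^{1/2}\ka^C)$ and, modulo operators of norm
$O(h\ka^C)$,
\begin{equation}\label{calculus}
\begin{gathered}
\Op(q)^*=\Op(\bar q)\,,\qquad\Op(b)\Op(q)=\Op(bq)\,,\\
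i\,[P,\Op(q)]=\Op(Hq)\,.
\end{gathered}
\end{equation}

Choose a real $\tilde\beta\in C_0^\infty(0,\infty)$ equal to $1$ near
$\supp\beta$, and let $e_x=h\,\tilde\beta(hP)(\cdot,x)$. Then
$|e_x(y)|\leq C_k\,h^{-1}(1+d_{x,y}/h)^{-k}$ for all $k$. If $q$ is a
$\ka$-symbol supported in $\{|\xi|\in\supp\beta\}$, then
\begin{gather}
\langle\Op(q)e_x,e_x\rangle\ =\ (2\pi)^{-2}\int_{T_x^*M}q\,\dr\xi\ +\
O(h\ka^C)\,,\label{fibre1}\\
\|\Op(q)e_x\|\ =\ O(h\ka^C)\qquad\text{if }\ q|_{T_x^*M}=0\,.
\label{fibre2}
\end{gather}
The first formula evaluates a pseudodifferential kernel on the
diagonal. For the second, write $q=\sum q_i\cdot(y_i-x_i)$ near $x$ and
note that $\|(y_i-x_i)e_x\|=O(h)$.

We say that a pair $(t,\zeta)$ is \emph{$\ka$-stable} if
$0\leq t\leq2j^2$ and $\|\dr\Phi^s(\zeta/|\zeta|)\|\leq\ka$ for all
$s\in[0,t]$. The next lemma is Egorov's theorem for long times
(cf.\ \cite{BR}), under a hypothesis which involves only the support of
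the symbol.

\begin{lemma}\label{egorov}
If $(t,\zeta)$ is $\ka$-stable, $|\zeta|=1$ and $s,s'\in[0,t]$, then
$\Phi^{s-s'}$ is $\ka$-regular on a ball of radius $\ka^{-C}$ about
$\Phi^{s'}\zeta$. If $b,q$ are $\ka$-symbols and $(t,\zeta)$ is
$\ka$-stable for all $\zeta\in\supp q$, then
\begin{equation}\label{egorov1}
\Op(b)\,U(t)\Op(q)\ =\ U(t)\Op\bigl((b\circ\Phi^t)\,q\bigr)+O(h\ka^C)\,.
\end{equation}
\end{lemma}

\begin{proof}
The flow is symplectic, so $\|(\dr\Phi^s(\zeta))^{-1}\|\leq C\ka$.
Hence the linearized flow between any two points of the trajectory has
norm at most $C\ka^2$. A derivative of order $k\geq2$ solves the
linearized equation with a source which is polynomial in the
derivatives of lower order. By Duhamel's formula and induction, it is
$O(\ka^{C_k})$. The same bounds hold on any trajectory along which the
linearized flow has norm at most $2C\ka^2$. By the bound for second
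derivatives and a continuity argument, this includes all trajectories
passing within $\ka^{-C}$ of $\Phi^{s'}\zeta$.

It follows that $q_s=q\circ\Phi^{-s}$ are $\ka$-symbols, uniformly in
$s\in[0,t]$. By \eqref{calculus}, the derivative of
$U(-s)\Op(q_s)U(s)$ is $O(h\ka^C)$. Therefore
$U(t)\Op(q)=\Op(q_t)U(t)+O(h\ka^C)$. Applying this to $q$ and to
$(b\circ\Phi^t)q$, we obtain \eqref{egorov1}.
\end{proof}

Inserting a spectral cutoff, we see that $\Op(b)$ in \eqref{egorov1}
may be replaced by a combination of $1$, $hD_{y_i}$ and $hP$ whose
coefficients are $\ka$-regular functions on $M$.

\subsection{Pointwise bound for the intensity}
Egorov's theorem describes the intensity of a wave only in the weak
sense. After integration in time it can be turned into an almost
everywhere statement.

\begin{proposition}\label{intensity}
Fix $x\in M$ and $Q\geq1$. For all large $j$, let $q=q_j(t,\zeta)$ be
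$\ka$-regular in all variables, with $|q|\leq1/t$. Suppose that
$\supp q$ consists of $\ka$-stable pairs with $t\geq Q$ and
$|\zeta|\in\supp\beta$. Put $w_j(t,\cdot)=U(t)\Op(q(t,\cdot))\,e_x$.
Then, for almost every $y$,
$$
\limsup_{j\to\infty}\int|w_j(t,y)|^2\,\dr t\ \leq\ m_Q(x,y)\,.
$$
\end{proposition}

\begin{proof}
We drop the index $j$ and put $g(y)=\int|w(t,y)|^2\,\dr t$. Norms
without a subscript are taken in $L^2(\dr t\,\dr y)$, so that
$\|w\|\leq C$. The main point is to find a decomposition
\begin{equation}\label{split}
g=g'+g''\,,\qquad\|\nabla g'\|_{L^1}\leq\ka^{C}\,,\qquad
\|g''\|_{L^1}\leq j^{-2}\,.
\end{equation}

\emph{Step 1: removing the caustics.}
Let $\Omega$ be the set of $(t,\theta)$ such that
$(t,(x,r\theta))\in\supp q$ for some $r>0$. By Lemma~\ref{egorov}, $Y$
and $\mathcal J$ are $\ka$-regular on a $\ka^{-C}$-neighbourhood of
$\Omega$. If $p\in\Omega$ and $|\mathcal J(p)|\geq\ka^{-2}$, then
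$\|\dr Y(p)^{-1}\|\leq\ka^2$. So there is $\si_0=\ka^{-C}$ such that,
for every such $p$, the map $Y$ is injective on the disc of radius
$\si_0$ about $p$ and has a $\ka$-regular inverse on the disc of radius
$\ka^{-3}\si_0$ about $Y(p)$. Let $\si=\ka^{-C_1}$, where the constant
$C_1$ is much larger than the exponents in $\si_0$ and in the bounds for
the first two derivatives of all these maps.

Take a $\ka$-regular partition of unity in $(t,\theta)$ subordinate to
squares of side $\si$. At most $\ka^C$ squares meet $\Omega$. In each of
them choose a point $p_\nu=(t_\nu,\theta_\nu)\in\Omega$. Extend the
partition functions off the fibre $T_x^*M$ by means of local
coordinates and multiply them by $q$. This gives symbols $q_\nu$ with
$\sum q_\nu=q$ on $T_x^*M$. Call $\nu$ good if
$|\mathcal J(p_\nu)|\geq\ka^{-2}$.

On the other squares $|\mathcal J|\leq2\ka^{-2}$. Write
$(\mathcal J,\partial_t\mathcal J)=R\,(\sin\varphi,\cos\varphi)$. On
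$\Omega$ we have $R\geq c/\ka$, because
$\|(\dr\Phi^t)^{-1}\|\leq C\ka$. So $|\sin\varphi|\leq C/\ka$ on the
part of $\Omega$ lying in these squares. Moreover,
$\partial_t\varphi=\cos^2\varphi+\mathcal K\sin^2\varphi$, where
$\mathcal K$ is the Gaussian curvature. This derivative is bounded, and
it exceeds $1/2$ when $\sin\varphi$ is small. Hence this part of
$\Omega$ has measure $O(j^2/\ka)$. By \eqref{fibre1}, the indices which
are not good contribute to $w$ a function of norm $O(j\ka^{-1/2})$.

\emph{Step 2: a single sheet of the wave front.}
For good $\nu$, let $D_\nu$ be the disc of radius $\si^{1/2}$ about
$Y(p_\nu)$. The image of the $\nu$th square lies in $\frac12D_\nu$. The
local inverse of $Y$ is defined on $D_\nu$ and takes values within
$\si_0/4$ of $p_\nu$. Denote its first component by $l_\nu$. Take a
$\ka$-regular cutoff $b_\nu\in C_0^\infty(D_\nu)$ equal to $1$ on
$\frac12D_\nu$, and put $w_\nu=b_\nu\,U(t)\Op(q_\nu)e_x$.

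By \eqref{gauss}, the functions
$$
1-b_\nu(y)\,,\qquad b_\nu(y)\,(t-l_\nu(y))\,,\qquad
b_\nu(y)\,\bigl(\xi_i-|\xi|\,\partial_il_\nu(y)\bigr)
$$
vanish on $\Phi^t\bigl(T_x^*M\cap\supp q_\nu(t,\cdot)\bigr)$. We apply
\eqref{egorov1} and \eqref{fibre2} to each of them, recalling that
$\partial_tU(t)=-iPU(t)$. Together with Step 1, this yields
$\|w-\sum_{\nu\text{ good}}w_\nu\|=O(j\ka^{-1/2})$ and
\begin{equation}\label{conormal}
\|(t-l_\nu)\,w_\nu\|\leq h\ka^C\,,\qquad
\|(\partial_{y_i}+\partial_il_\nu\,\partial_t)\,w_\nu\|\leq\ka^C\,.
\end{equation}

\emph{Step 3: pairs of sheets.}
Up to an error $O(j\ka^{-1/2})$ in $L^1$, the function $g$ is the sum of
$g_{\nu\nu'}=\int w_\nu\overline{w_{\nu'}}\,\dr t$ over good
$\nu,\nu'$. Only the pairs with $|t_\nu-t_{\nu'}|\leq2\si$ and
$D_\nu\cap D_{\nu'}\ne\varnothing$ contribute.

Suppose that $|p_\nu-p_{\nu'}|\leq\si_0/2$. Then $l_\nu=l_{\nu'}$ on
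$D_\nu\cap D_{\nu'}$, by the injectivity of $Y$. Since
$$
\partial_{y_i}g_{\nu\nu'}=\int(\partial_{y_i}+
\partial_il_\nu\,\partial_t)\,(w_\nu\overline{w_{\nu'}})\,\dr t\,,
$$
\eqref{conormal} gives $\|\nabla g_{\nu\nu'}\|_{L^1}\leq\ka^C$. We let
$g'$ be the sum of these terms. Note that
$\|g_{\nu\nu}\|_{L^2}\leq\ka^C$ by the Sobolev inequality.

For the remaining pairs, $|\theta_\nu-\theta_{\nu'}|\geq\si_0/4$. By the
regularity of $\Phi^{-t_\nu}$ (Lemma~\ref{egorov}) and the choice of
$C_1$, the points $\Phi^{t_\nu}(x,\theta_\nu)$ and
$\Phi^{t_{\nu'}}(x,\theta_{\nu'})$ are at least $\si^{1/5}$ apart. Their
base points are $O(\si^{1/2})$ apart, and $\dr l_\nu$, $\dr l_{\nu'}$
vary by at most $\si^{1/3}$ on their discs. By \eqref{gauss}, one of the
coordinate derivatives of $l_\nu-l_{\nu'}$ therefore has modulus at
least $\si^{1/4}$ throughout $D_\nu\cap D_{\nu'}$. So the set
$E=\{|l_\nu-l_{\nu'}|\leq h^{1/2}\}$ has area at most $\ka^Ch^{1/2}$,
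and
$$
\int_E|g_{\nu\nu'}|\,\dr y\ \leq\
\int_E(g_{\nu\nu}+g_{\nu'\nu'})\,\dr y\ \leq\ \ka^Ch^{1/4}\,.
$$
Outside $E$ we have $1\leq h^{-1/2}(|t-l_\nu|+|t-l_{\nu'}|)$. By
\eqref{conormal}, the integral of $|g_{\nu\nu'}|$ over the complement of
$E$ is at most $\ka^Ch^{1/2}$. Summing over at most $\ka^C$ pairs, we
arrive at \eqref{split}.

\emph{Step 4: local averages.}
Let $\eps=\ka^{-C-1}$, with $C$ from \eqref{split}. Take a $\ka$-regular
kernel $k(y,z)$ supported in $\{d_{y,z}\leq\eps\}$, with
$0\leq k\leq C\eps^{-2}$ and $\int k(y,z)\,\dr z=1$. Let $\mathcal A$ be
the corresponding averaging operator. By \eqref{split},
$\|g-\mathcal Ag\|_{L^1}=O(j^{-2})$. These bounds are summable, so
$g-\mathcal Ag\to0$ almost everywhere as $j\to\infty$.

On the other hand, \eqref{egorov1} and \eqref{fibre1} give
$$
\mathcal Ag(y)=(2\pi)^{-2}\iint k\bigl(y,Y(t,\xi/|\xi|)\bigr)\,
|q(t,(x,\xi))|^2\,\dr\xi\,\dr t+O(h\ka^C)\,.
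$$
Since $|q|\leq1/t$ and $(2\pi)^{-2}\int_0^4r\,\dr r<1$, the main term is
at most $\mathcal A\bigl(m_Q(x,\cdot)\bigr)(y)$. This tends to
$m_Q(x,y)$ at every Lebesgue point of $m_Q(x,\cdot)$.
\end{proof}

\subsection{Nearly periodic trajectories}
\begin{lemma}\label{partition}
For large $j$ there are $\de^{-1}$-regular functions
$\chi_1,\chi_2,\chi_3:S^*M\to[0,1]$ with $\chi_1+\chi_2+\chi_3=1$, such
that
\begin{enumerate}
\item[(i)] $\|\dr\Phi^t(\zeta)\|\leq\de^{-1}$ for $\zeta\in\supp\chi_1$
and $0\leq t\leq2j^2$;
\item[(ii)] $|H\chi_2|\leq C$, and
$\dist(\Phi^t\zeta,\pm\zeta)\geq\de^2$ for $\zeta\in\supp\chi_2$ and
$t_0\leq t\leq T$;
\item[(iii)] $\int_{S^*M}\chi_3\leq\de^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R(\eps)$ be the set of $\zeta\in S^*M$ such that
$\dist(\Phi^t\zeta,\zeta)\leq\eps$ for some $t\in[t_0,T]$. We first
construct a set $\mathcal S$ such that
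$\mathcal R(\de)\setminus\mathcal S$ has measure at most $\de^{1/4}$ and
the bound in (i) holds within distance $\de$ of $\mathcal S$.

Fix a finite atlas of flow boxes on $S^*M$, with coordinates
$(s,z)\in\R\times\R^2$ in which $H=\partial_s$. For $|t|\leq T+1$, the
first two derivatives of $\Phi^t$ are bounded by $e^{CT}$. Cover
$S^*M\times[t_0,T]$ by $e^{CT}$ balls of radius $r=e^{-C_0T}$, where
$C_0$ is large. Consider a ball $\mathcal B$ which contains a pair
$(\zeta,t)$ with $\dist(\Phi^t\zeta,\zeta)\leq\de$. On the concentric
ball of radius $r^{1/2}$, both $\zeta$ and $\Phi^t\zeta$ stay within
$o(1)$ of one point. In a flow box around this point,
$$
\Phi^t(s,z)\ =\ \bigl(s+t-\tau(z),\ z+f(z)\bigr)\,,
$$
where $t_0/2\leq\tau\leq T+1$ and the $C^2$ norms of $\tau$ and $f$ are
at most $K=e^{CT}$. The inequality $\dist(\Phi^t\zeta,\zeta)\leq\de$
implies $|f(z)|\leq C\de$. We include in $\mathcal S$ those points
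$(s,z)$ of the projection of $\mathcal B$ to $S^*M$ for which
$$
|f(z)|\leq C\de\qquad\text{and}\qquad\|\dr f(z)\|\leq\de^{1/3}\,,
$$
and we do this for every such ball.

Suppose that $\|\dr f(z_*)\|>\de^{1/3}$. Then one entry of $\dr f$ has
modulus at least $c\de^{1/3}$ on the disc of radius $c\de^{1/3}/K$ about
$z_*$. So the set $\{|f|\leq C\de\}$ occupies a proportion
$O(K\de^{1/3})$ of this disc. Covering by such discs with bounded
overlap and summing over $\mathcal B$, we see that
$\mathcal R(\de)\setminus\mathcal S$ has measure at most
$e^{CT}\de^{1/3}\leq\de^{1/4}$.

Now let $(s,z_*)\in\mathcal S$. On the disc of radius $\de^{1/2}$ about
$z_*$ we have $\|\dr f\|\leq2\de^{1/3}$ and $|f|\leq3\de^{5/6}$. Let
$|z_0-z_*|\leq C\de$ and $z_{m+1}=z_m+f(z_m)$. For $m\leq Cj^2$ the
points $z_m$ remain in this disc, and
$\|\partial z_m/\partial z_0\|\leq2$. For $t$ near
$\tau_m=\sum_{i<m}\tau(z_i)$ we have
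$\Phi^t(s,z_0)=(s+t-\tau_m,z_m)$. Hence $\|\dr\Phi^t\|\leq CKj^2$ at
the times $\tau_m$. Consecutive times differ by at least $t_0/2$ and at
most $T+1$. So $\|\dr\Phi^t\|\leq j^2e^{CT}\leq\de^{-1}$ for all
$t\in[0,2j^2]$, as required.

Let $b_0:S^*M\to[0,1]$ be a $\de^{-1}$-regular function which equals $1$
on $\bigcup_{|s|\leq1}\Phi^s\mathcal R(\de^2)$ and is supported within
$\de^2$ of this set. Let $b$ be the average of $b_0\circ\Phi^s$ with
respect to a fixed smooth probability density supported in $(-1,1)$.
Then $|Hb|\leq C$ and $b=1$ on $\mathcal R(\de^2)$. Also
$\supp b\subset\mathcal R(\de)$, since $e^{CT}\de^2\leq\de$. Let
$b':S^*M\to[0,1]$ be $\de^{-1}$-regular, equal to $1$ on $\mathcal S$
and supported within $\de$ of $\mathcal S$. Put
$$
\chi_1=b\,b'\,,\qquad\chi_2=1-b\,,\qquad\chi_3=b\,(1-b')\,.
$$
It only remains to check (ii) with the minus sign. The map
$\Phi^{-t/2}$ sends $\Phi^t\zeta$ and $-\zeta$ to the opposite covectors
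$\pm\Phi^{t/2}\zeta$. Hence
$\dist(\Phi^t\zeta,-\zeta)\geq e^{-CT}\geq\de^2$ for all $\zeta\in S^*M$
and $t\in[0,T]$.
\end{proof}

\section{Proofs of the upper bounds: long times}\label{long}
\subsection{A majorant for the fourth moment}
Extend $\chi_i$ to $T^*M\setminus0$ as homogeneous functions of degree
zero, and define
$$
A_0=\beta(hP)\,,\qquad
A_i=\beta(hP)\Op\bigl(\tilde\beta(|\xi|)\,\chi_i\bigr)\,,\quad i=1,2,3\,.
$$
Put $u^{(i)}(t,x,y)=h\,[U(t)A_i](y,x)$. Then $u^{(0)}=u_j$. Modulo
$O(h^\infty)$, uniformly in $t$, we have
$u^{(0)}=u^{(1)}+u^{(2)}+u^{(3)}$ and
$u^{(i)}(t,x,\cdot)=U(t)A_ie_x$. Denote
$$
G_S^{(i)}(x,y)=\frac1S\int_0^S|u^{(i)}(t,x,y)|^2\,\dr t\,,\qquad
W_t=A_2^*\,U(t)\,A_2\,.
$$
In the next lemma there is no upper restriction on $S$ and $S'$.

\begin{lemma}\label{majorant}
For all $S,S'\geq T$ we have
$\iint G_S^{(2)}\,G_{S'}^{(0)}\,\dr x\,\dr y\leq C\,(j\,\mathcal I)^{1/2}$,
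where
$$
\mathcal I\ :=\ \frac{h^2}T\int_{-T}^T\iint
\frac{|W_t(y,x)|^2}{h+d_{x,y}}\,\dr x\,\dr y\,\dr t\,.
$$
\end{lemma}

\begin{proof}
Choose a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[0,1]$ and
$\supp\hat\psi\subset[-1,1]$. Choose also a nonnegative
$\psi_1\in C_0^\infty(-t_0,t_0)$ with $\hat\psi_1\geq0$ everywhere and
$\hat\psi_1\geq1$ on $[-1,1]$.

Let $f_k=A_2^*\phi_k$ and $f'_k=A_0^*\phi_k$. These functions vanish
unless $h\la_k\in\supp\beta$. We have
$u^{(2)}=h\sum_ke^{-it\la_k}\phi_k(y)\overline{f_k(x)}$, and therefore
$$
G_S^{(2)}\ \leq\ \frac1S\int\psi\Bigl(\frac tS\Bigr)|u^{(2)}|^2\,\dr t\
=\ h^2\sum_{k,l}\hat\psi\bigl(S(\la_k-\la_l)\bigr)\,
\phi_k(y)\phi_l(y)\,\overline{f_k(x)}f_l(x)\,.
$$
The same holds for $G^{(0)}_{S'}$ with $f'$ in place of $f$. Multiply
the two inequalities, integrate, and apply the Cauchy--Schwarz
inequality to the resulting sum. This gives
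$\iint G_S^{(2)}G_{S'}^{(0)}\leq C\,(Z_1Z_2)^{1/2}$ with
$$
Z_1=h^4\sum\Bigl|\int\phi_k\phi_l\phi_m\phi_p\Bigr|^2\,,\qquad
Z_2=h^4\sum\Bigl|\int\overline{f_k}\,f_l\,\overline{f'_m}\,f'_p\Bigr|^2\,.
$$
Both sums run over the indices for which all four eigenvalues lie in
$h^{-1}\supp\beta$, $|\la_k-\la_l|\leq1/T$ and $|\la_m-\la_p|\leq1$.

The terms of $Z_2$ are nonnegative. So $Z_2$ can only increase if we
insert the weight
$\hat\psi_1(T(\la_k-\la_l))\,\hat\psi_1(\la_m-\la_p)$ and sum over all
indices. Expand the square as an integral over $M\times M$ and use
$W_t(y,x)=\sum_ke^{-it\la_k}f_k(y)\overline{f_k(x)}$. We obtain
$$
Z_2\ \leq\ \iint\Bigl(\frac{h^2}T\int\psi_1\Bigl(\frac tT\Bigr)\,
|W_t(y,x)|^2\,\dr t\Bigr)\,\mathcal E_{\beta^2}(x,y)\,\dr x\,\dr y\,,
$$
where
$$
\mathcal E_b(x,y)\ :=\ h^2\int\psi_1(t)\,
\bigl|[U(t)\,b(hP)](y,x)\bigr|^2\,\dr t\,.
$$
In $Z_1$ we may replace each $\phi_k$ by $\tilde\beta(h\la_k)\phi_k$. The
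same argument with the weight
$\hat\psi_1(\la_k-\la_l)\,\hat\psi_1(\la_m-\la_p)$ then gives
$Z_1\leq\iint\mathcal E_{\tilde\beta^2}^2\,\dr x\,\dr y$.

For $b\in C_0^\infty(0,\infty)$ and $|t|\leq t_0$, the parametrix and
stationary phase give the standard estimate
$$
\bigl|[U(t)\,b(hP)](y,x)\bigr|\ \leq\ C\,h^{-2}
\Bigl(1+\frac{d_{x,y}}h\Bigr)^{-1/2}
\Bigl(1+\frac{\bigl||t|-d_{x,y}\bigr|}h\Bigr)^{-2}.
$$
Hence $\mathcal E_b\leq C/(h+d_{x,y})$. It follows that
$Z_2\leq C\,\mathcal I$ and
$Z_1\leq C\iint(h+d_{x,y})^{-2}\,\dr x\,\dr y\leq Cj$.
\end{proof}

\subsection{Upper bounds near the diagonal}
For an interval $I\subset\R$ and $r\geq h$, put
$$
\mu(r,I)\ :=\ h^2\int_I\iint_{d_{x,y}\leq r}|W_t(y,x)|^2\,
\dr x\,\dr y\,\dr t\,.
$$

\begin{lemma}\label{energy}
If $|I|\leq1$ then $\mu(r,I)\leq Cr$.
\end{lemma}

\begin{proof}
Let $D$ be a disc of radius $r$. We use the local energy estimate
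\begin{equation}\label{energy1}
\int_0^1\|U(t)f\|_{L^2(D)}^2\,\dr t\ \leq\ C\,r\,\|f\|^2\,.
\end{equation}
By Plancherel's theorem in $t$, it follows from the bound $Cr^{1/2}$
for the $L^2(M)\to L^2(D)$ norm of the spectral projections of $P$ on
unit intervals, see \cite{So}.

By \eqref{calculus} and Lemma~\ref{partition}(ii), the operators $A_2$
and $[P,A_2]$ are bounded uniformly in $j$. The function
$w(t)=A_2^*U(t)f$ solves $(\partial_t+iP)w=i[P,A_2^*]U(t)f$. Duhamel's
formula and \eqref{energy1} give
$\int_I\|w(t)\|^2_{L^2(D)}\,\dr t\leq Cr\|f\|^2$. Take
$f=hA_2(\cdot,x)$, which has bounded norm, let $D$ be centred at $x$,
and integrate over $x$.
\end{proof}

This bound cannot be improved for waves which return to their source
along a family of closed geodesics. Such geodesics have been removed
from $\supp\chi_2$, and this gains a further power of $r$.

\begin{lemma}\label{transversal}
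If $r\leq\de^3$ then $\mu(r,[t_0,T])\leq\de^{-C}\,r^2$.
\end{lemma}

\begin{proof}
Split $\chi_2$ into $O(\de^{-9})$ functions which are
$\de^{-1}$-regular and have supports of diameter at most $\de^3$. Let
$A_2=\sum B_\nu$ be the corresponding decomposition, and choose a point
$\zeta_\nu$ in the $\nu$th support. It suffices to estimate each kernel
$B_\nu^*U(t)B_{\nu'}$ separately. On $\{d_{x,y}\leq r\}$ it is
$O(h^\infty)$ unless $x$, $y$ and the base points of
$\zeta_\nu,\zeta_{\nu'}$ all lie in one disc $D$ of radius $C\de^3$. We
use coordinates from a fixed finite atlas and write $B=B_\nu$,
$B'=B_{\nu'}$. The lemma follows, by integration over $v$, from the
bound
\begin{equation}\label{trans1}
h^2\int_{t_0}^T\int_D\bigl|[B^*U(t)B'](x+v,x)\bigr|^2\,\dr x\,\dr t\
\leq\ \de^{-C}\,,\qquad|v|\leq C\de^3\,.
\end{equation}

Suppose first that $\dist(\zeta_\nu,\pm\zeta_{\nu'})\leq\de^2/2$ for one
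of the signs. By Lemma~\ref{partition}(ii), for $t\in[t_0,T]$ the image
of the $\nu'$th support under $\Phi^t$ misses the $\nu$th support. All
pairs with $t\leq T$ are $\de^{-1}$-stable, so \eqref{egorov1} gives
$\|B^*U(t)B'\|\leq h\de^{-C}$. The kernel of this operator is
$h^{-2}\langle B^*U(t)B'e_x,e_y\rangle+O(h^\infty)$. Hence it is
$O(h^{-1}\de^{-C})$, which proves \eqref{trans1} in this case.

Otherwise, let $V,V'\in\R^2$ be the velocity vectors corresponding to
$\zeta_\nu,\zeta_{\nu'}$. The lines $\R V$ and $\R V'$ make an angle of
at least $2c\de^2$. Fix a real even function $\eta\not\equiv0$ with
$0\leq\hat\eta\in C_0^\infty(-t_0/2,t_0/2)$. For $\la\in\R$ put
$$
K=B^*\,\eta^2(\la-P)\,B\,,\qquad K'=B'^*\,\eta^2(\la-P)\,B'\,.
$$
Let $x,z$ be within $C\de^3$ of $D$. We claim that, uniformly in $\la$,
\begin{equation}\label{trans2}
|K(x,z)|\ \leq\ \de^{-C}\,h^{-1}\,\bigl(1+|x-z|/h\bigr)^{-3}
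\end{equation}
if $x=z$, or if $x-z$ makes an angle of at least $c\de^2$ with $\R V$.
Indeed, for $|t|\leq t_0$ the parametrix gives
$$
[B^*U(t)B](x,z)=h^{-2}\int e^{i(\varphi(t,x,\xi)-z\cdot\xi)/h}\,
q(t,x,z,\xi)\,\dr\xi+O(h^\infty)\,.
$$
Here $\varphi=x\cdot\xi-t|\xi|_x+O(t^2)$ is smooth and $q$ is
$\de^{-1}$-regular. On $\supp q$ we have $|\xi|\asymp1$, and the
direction of $\xi$ is within $C\de^3$ of that of $\zeta_\nu$. The
$\xi$-gradient of the phase is
$$
x-z-tV+O(\de^3|t|+t^2)\,.
$$
Its length is at least $c'\de^2(|x-z|+|t|)$. For $|t|\leq C'\de^3$ this
follows from the condition on the angle. For larger $|t|\leq t_0$ the
term $tV$ dominates, if $C'$ is large and $t_0$ is small. The higher
$\xi$-derivatives of the phase are $O(|t|)$. Integrating by parts in
$\xi$, we get
$$
\bigl|[B^*U(t)B](x,z)\bigr|\ \leq\ \de^{-C}\,h^{-2}\,
\bigl(1+(|x-z|+|t|)/h\bigr)^{-4}\,.
$$
Integration against $\widehat{\eta^2}(t)\,e^{it\la}$ gives
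\eqref{trans2}.

Since $K$ is a nonnegative operator, the case $x=z$ of \eqref{trans2}
shows that $|K(x,z)|\leq\de^{-C}h^{-1}$ without any condition on the
angle. The same bounds hold for $K'$, with $V'$ in place of $V$. Every
nonzero vector makes an angle of at least $c\de^2$ with one of the two
lines. Consequently,
\begin{equation}\label{trans3}
|K(x+v,z+v)\,K'(x,z)|\ \leq\ \de^{-C}\,h^{-2}\,
\bigl(1+|x-z|/h\bigr)^{-3}\,,\qquad x,z\in D\,.
\end{equation}

Now let $f_k=B^*\phi_k$, $f_k'=B'^*\phi_k$ and $\eta_k=\eta(\la-\la_k)$,
where $k$ runs over the $O(h^{-2})$ indices with $h\la_k\in\supp\beta$.
For $t_1\in\R$ put
$$
F_\la(x)=\sum_k\eta_k^3\,e^{-it_1\la_k}\,f_k(x+v)\,\overline{f'_k(x)}\,.
$$
Let $b\in L^2(D)$. Apply the Cauchy--Schwarz inequality in $k$, and then
add the nonnegative terms with $l\ne k$. This gives
$$
\Bigl|\int_DF_\la\,b\,\dr x\Bigr|^2\ \leq\ \Bigl(\sum_k\eta_k^2\Bigr)
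\sum_{k,l}\eta_k^2\,\eta_l^2\,
\Bigl|\int_Df_k(x+v)\,\overline{f'_l(x)}\,b(x)\,\dr x\Bigr|^2.
$$
The double sum equals
$$
\int_D\int_DK(x+v,z+v)\,\overline{K'(x,z)}\,b(x)\,\overline{b(z)}\,
\dr x\,\dr z\,.
$$
By \eqref{trans3} and Schur's test, it is at most $\de^{-C}\|b\|^2$.
Thus $\|F_\la\|^2_{L^2(D)}\leq\de^{-C}\sum_k\eta_k^2$, and so
$\int\|F_\la\|^2_{L^2(D)}\,\dr\la\leq\de^{-C}h^{-2}$.

The Fourier transform of $F_\la(x)$ with respect to $\la$ is
$\widehat{\eta^3}(t)\,[B^*U(t_1+t)B'](x+v,x)$, and $\widehat{\eta^3}>0$
near the origin. By Plancherel's theorem, \eqref{trans1} holds with
$[t_0,T]$ replaced by an interval of fixed length about $t_1$. It
remains to add $O(T)$ such estimates.
\end{proof}

\begin{corollary}\label{gain}
For all $S,S'\geq T$ we have
$\iint G_S^{(2)}\,G_{S'}^{(0)}\,\dr x\,\dr y\leq C\,j^{5/6}$.
\end{corollary}

\begin{proof}
Since $W_{-t}=W_t^*$, we have
$\mathcal I\leq CT^{-1}\sum_rr^{-1}\mu(r,[0,T])$, where $r$ runs over the
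$O(j)$ dyadic numbers between $h$ and twice the diameter of $M$. By
Lemma~\ref{energy}, the times in $[0,t_0]$ contribute $O(j)$ to the sum.

For the times in $[t_0,T]$, put $r_0=\de^{C+3}$ with $C$ from
Lemma~\ref{transversal}. By that lemma, the terms with $r\leq r_0$
contribute $O(1)$. There are $O(j^{1/2})$ other terms, and each is
$O(T)$ by Lemma~\ref{energy}. Thus
$\mathcal I\leq C\,(j/T+j^{1/2})\leq Cj^{2/3}$, and we apply
Lemma~\ref{majorant}.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
We split the integral at $t=L$ and $t=j^2$. Recall that a sequence of
nonnegative functions with summable integrals tends to zero almost
everywhere. In particular, errors of order $h\ka^C$ in $L^2$ may be
ignored, so we may replace $A_0$ by $\Op(\beta)$ and $A_1$ by
$\Op(\beta\chi_1)$.

\emph{The range $t\geq j^2$.} Its contribution has integral $O(j^{-2})$
over $M\times M$, and hence tends to zero almost everywhere.

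\emph{The range $Q\leq t\leq L$.} Since $\|\dr\Phi^t\|\leq Ce^{Ct}$, all
pairs with $t\leq L+1$ are $\ka$-stable for $\ka=\exp(j^{24/25})$. Apply
Proposition~\ref{intensity} to $q=t^{-1}\psi_j(t)\,\beta(|\xi|)$, where
$\psi_j$ is a cutoff equal to $1$ on $[Q,L]$ and supported in
$[Q-1,L+1]$. It shows that the upper limit of the contribution of this
range is at most $m_{Q-1}(x,y)$ almost everywhere.

\emph{The range $L\leq t\leq j^2$.} Put
$$
X_i(x,y)\ =\ \Bigl(\int_L^{j^2}|u^{(i)}(t,x,y)|^2\,
\frac{\dr t}{t^2}\Bigr)^{1/2}.
$$
We have to show that $X_0\to0$ almost everywhere.

By Lemma~\ref{partition}(i), Proposition~\ref{intensity} applies to
$q=t^{-1}\psi_j(t)\,\beta\chi_1$, where now $\psi_j=1$ on $[L,j^2]$ and
$\supp\psi_j\subset[L-1,j^2+1]$. As $L\to\infty$, it gives
$\limsup X_1^2\leq m_{Q'}$ for every integer $Q'$. Hence $X_1\to0$
almost everywhere.

By \eqref{fibre1} and Lemma~\ref{partition}(iii),
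$\iint X_3^2\,\dr x\,\dr y\leq C\de^{1/4}$. This is summable in $j$, so
$X_3\to0$ almost everywhere.

Finally, $X_i^2\leq4\sum_SS^{-1}G_S^{(i)}$, where $S=2L,4L,8L,\dots$ By
Corollary~\ref{gain} and \eqref{scales},
$$
\iint X_0^2\,X_2^2\,\dr x\,\dr y\ \leq\ C\,L^{-2}\,j^{5/6}\ =\
C\,j^{-16/15}\,.
$$
This is summable as well, so $X_0X_2\to0$ almost everywhere. The
triangle inequality gives
$$
X_0^2\ \leq\ X_0\,\bigl(X_1+X_3+O(h^\infty)\bigr)+X_0X_2\,,
$$
and therefore $X_0\to0$ almost everywhere. \qed

\section{Proof of the lower bound}\label{lower}
\subsection{An auxiliary function}
Here $n\geq2$ is arbitrary. Fix $x\ne y$ and write $d=d_{x,y}$.
Constants may depend on these points. The theorem of Cheeger and Yau
\cite{CY} states that the heat kernel $p_\tau(x,y)$ is bounded below by
the heat kernel, at distance $d$, of a hyperbolic space whose Ricci
curvature does not exceed that of $M$. Hence
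$p_\tau(x,y)\geq c\,\tau^{-n/2}e^{-d^2/4\tau}$ for $0<\tau\leq1$,
whether or not $x$ and $y$ are conjugate. Integrating only over
$|\tau-d/2s|\leq s^{-3/2}$, we obtain for large $s$
\begin{equation}\label{resolvent}
(s^2+\Delta)^{-1}(x,y)=\int_0^\infty e^{-s^2\tau}\,p_\tau(x,y)\,\dr\tau\
\geq\ c\,s^{\frac{n-3}2}\,e^{-sd}\,.
\end{equation}

Let $\psi$ be a real smooth function with $\psi(u)=e^{-u}$ for
$u\geq-1$ and $\psi(u)=0$ for $u\leq-2$. For $s>2/d$ put
$$
f_s(\la)=\int_0^\infty\psi\bigl(s(t-d)\bigr)\cos(t\la)\,\dr t
=s^{-1}\operatorname{Re}\bigl(e^{-id\la}\,\hat\psi(\la/s)\bigr)\,.
$$
Since $\psi$ is a Schwartz function, $f_s(0)=O(s^{-1})$ and
$|f_s'(\la)|\leq C_k\,s^{-1}(1+\la/s)^{-k}$ for all $k$ and $\la\geq0$.

\subsection{Proof of Theorem~\ref{main:lower}}
The difference $f_s(\la)-s\,e^{sd}(s^2+\la^2)^{-1}$ is the cosine
transform of a function supported in $[0,d-1/s]$. By the finite speed of
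propagation, the kernel of the corresponding function of $P$ vanishes
near $(x,y)$. So \eqref{resolvent} yields
$f_s(P)(x,y)\geq c\,s^{(n-1)/2}$. On the other hand,
$$
f_s(P)(x,y)=\frac{f_s(0)}{\operatorname{Vol}M}
-\int_0^\infty f_s'(\la)\,N_{x,y}(\la)\,\dr\la\,.
$$
Consequently, there is $s_0$ such that, for every $k$ and all
$s\geq s_0$,
$$
\int_0^\infty\Bigl(\frac\la s\Bigr)^{\frac{n+1}2}
\Bigl(1+\frac\la s\Bigr)^{-k}\,|\tilde N_{x,y}(\la)|\,\frac{\dr\la}\la\
\geq\ c_k\ >\ 0\,.
$$
Fix a large $k$. If $s\leq\sqrt\La$, the range $\la\geq\La$ contributes
$o(1)$ as $\La\to\infty$, because there $\la/s\geq\sqrt\la$ and
$\tilde N_{x,y}$ grows at most polynomially. Discard this range and
integrate with respect to $\dr s/s$ over $[s_0,\sqrt\La]$. Since
$\int_0^\infty u^{(n+1)/2}(1+u)^{-k}\,\dr u/u<\infty$, we obtain
$$
\int_0^\La|\tilde N_{x,y}(\la)|\,\frac{\dr\la}\la\ \geq\ c\,\ln\La
$$
for all large $\La$. The integral over $(0,1)$ is finite, because
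$N_{x,y}$ vanishes near the origin. \qed

\end{document}
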